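\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\gn}{\mathfrak n}
\newcommand{\bt}{\boxtimes}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{Measured quantum groupoids with a single Haar weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The antipode of a measured quantum groupoid is usually built from a left and a
right invariant operator-valued weight, tied together by a modular condition on
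the basis. We build it from the left weight alone. The modular condition is
dropped, and the right weight is replaced by an assumption which involves no
weight: the co-product is implemented on the right by a corepresentation whose
coefficient space is self-adjoint. This assumption is also necessary. From it we
obtain the fundamental pseudo-multiplicative unitary, the antipode, the
co-involution and the scaling group. The existence of a right invariant
operator-valued weight becomes a theorem. The result also applies to locally
compact quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Since the work of A. Weil \cite{We} and G.W. Mackey \cite{Ma}, it has been known
that a measurable group needs much less than a Haar measure in order to have one:
an invariant measure class is enough. P. Hahn \cite{Hn} extended this to
groupoids. In both cases the inverse map is part of the data, and it carries left
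invariance to right invariance.

For quantum groups the inverse has to be constructed. J. Kustermans and S. Vaes
\cite{KV1}, \cite{KV2} do this from two invariant weights, one on each side. One
weight suffices if the unitary antipode is already available, either as an axiom
\cite{MNW} or through a manageable multiplicative unitary \cite{Wo}; see
\cite[\S5.5]{VD}.

F. Lesieur \cite{L1} carried the Kustermans--Vaes construction over to Hopf
bimodules, in the formalism of M. Enock and J.-M. Vallin \cite{EV}. He assumes a
left and a right invariant operator-valued weight, both \emph{adapted} to one
weight $\nu$ on the basis. To get a self-dual theory he later took the
co-involution and the scaling group as axioms \cite{L2}. Enock
\cite[Appendix]{E2} then recovered these axioms from two invariant
operator-valued weights and a \emph{relatively invariant} $\nu$, that is, one
whose two lifted weights have commuting modular groups. This is now the standard
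definition. All three systems of axioms postulate either a second invariant
weight or the co-involution, together with a modular condition on the basis.

\subsection{Aims and methods}
We show that neither postulate is needed to construct the antipode. We start from
a Hopf bimodule with a left invariant operator-valued weight. On the right we ask
only that translations be implemented by a corepresentation, which is the
analogue of an invariant measure class. We add one of two side conditions: the
coefficient space of this corepresentation is self-adjoint, or the left
fundamental isometry is onto. The weight on the basis is arbitrary.

Our main result, Theorem \ref{main}, says that these hypotheses are equivalent to
the existence of a right invariant operator-valued weight. It also gives the
antipode with its polar decomposition, and uniqueness of the left weight up to a
cocycle in the basis. If the left weight is adapted, we obtain a measured quantum
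groupoid in the sense of \cite{L1}. Thus every conclusion of that paper holds
with no right weight among the hypotheses. As an application, a self-adjoint leg
of a pseudo-multiplicative unitary carries an antipode as soon as it carries a
left invariant operator-valued weight. Manageability is not assumed.

In \cite{KV1}, \cite{L1} and \cite{E2}, the right weight enters the very
definition of the operator $G$ whose polar decomposition gives the antipode. Our
main point is that $G$ can be defined, and shown to be closable, from
square-integrable vectors of corepresentations. An implementation of the right
translations supplies enough of these vectors.

Several tools come from earlier work. Square-integrable vectors are studied in
\cite{Ri} for groups and in \cite{BM} for locally compact quantum groups. The
fundamental isometry and its elementary properties are Lesieur's. Playing the
left isometry against the right one, taking the polar decomposition of $G$, and
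proving density through Takesaki's theorem are ideas of \cite{KV1}, \cite{KV2}.

The strongest statement one could hope for is that a left invariant
operator-valued weight suffices whenever the only elements invariant under left
translations are those of the source copy of the basis. We have neither proved
nor disproved this. Nor do we know whether our side conditions are redundant.

\subsection{Study plan}
Section 2 fixes notation. Section 3 introduces the hypotheses and proves that the
fundamental isometry is unitary. Section 4 constructs the antipode. Section 5
treats the right invariant weight and uniqueness, and states the main theorem.
Section 6 contains the application and some examples.

\section{Recalls}

We write n.s.f.\ for normal, semi-finite and faithful. Throughout, $N$ is a von
Neumann algebra and $\nu$ is an arbitrary n.s.f.\ weight on $N$. Representations
are normal and unital.

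\subsection{Relative tensor product \cite{C}, \cite{S}, \cite{T}}
Let $X$ be a right $N$-module and $Y$ a left $N$-module. Their relative tensor
product over $\nu$ is written $X\bt Y$. A vector $\xi\in X$ is \emph{right
bounded} if it is $\nu^o$-bounded, and $\eta\in Y$ is \emph{left bounded} if it
is $\nu$-bounded. Such vectors are dense. They define module maps $r(\xi)$,
$r(\eta)$ on $H_\nu$, and bounded operators
\[
\lambda_\xi:Y\to X\bt Y,\qquad \rho_\eta:X\to X\bt Y,\qquad
\lambda_\xi\eta=\rho_\eta\xi=\xi\otimes\eta .
\]
These depend $\sigma$-weakly continuously on $r(\xi)$ and $r(\eta)$. There is a
family $(\eta_i)$, called a basis of $Y$, with
$\sum_i\rho_{\eta_i}\rho_{\eta_i}^*=1$. If $N$ acts faithfully on one factor and
$X\bt Y=0$, then the other factor is zero. For $n\in N$ entire for
$\sigma^\nu$, left bounded vectors are stable under $n$, and
\begin{equation}\label{bal}
\xi n\otimes\eta=\xi\otimes\sigma^\nu_{-i/2}(n)\eta .
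\end{equation}
For bimodules $\bt$ is associative. We have
$\lambda_{\xi\otimes\xi'}=\lambda_\xi\lambda_{\xi'}$ for right bounded vectors
and $\rho_{\eta\otimes\eta'}=\rho_{\eta'}\rho_\eta$ for left bounded ones.

Besides tensor products of module maps, we use two constructions. If unitaries
$a$ on $X$ and $b$ on $Y$ both implement $\sigma^\nu_t$ on $N$, then
$\xi\otimes\eta\mapsto a\xi\otimes b\eta$ is a unitary $a\bt b$. If $X,Y$ are
bimodules with anti-unitary involutions $a,b$ exchanging the left action of $n$
and the right action of $n^*$, then $\xi\otimes\eta\mapsto b\eta\otimes a\xi$ is
an anti-unitary from $X\bt Y$ onto $Y\bt X$.

\subsection{Operator-valued weights \cite{Ha}, \cite{EN}, \cite{T}}\label{ovw}
Let $\alpha:N\to M$ be an embedding and $T$ an n.s.f.\ operator-valued weight
from $M$ to $\alpha(N)$. Put $\Phi=\nu\circ\alpha^{-1}\circ T$, with Tomita
objects $H,\Lambda,J,\Delta,\sigma$, and set $S_\Phi=J\Delta^{1/2}$,
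$F_\Phi=J\Delta^{-1/2}$. Let $\hat H$ be the $N$-bimodule $H$ with left action
$\alpha$ and right action $\hat\beta(n)=J\alpha(n^*)J$. Let
$\gn=\cN_T\cap\cN_\Phi$, a weakly dense left ideal of $M$. Let $\cT$ be the
linear span of the elements
\[
\int_\R e^{-k(t-z)^2}\sigma_t(a)\,dt\qquad(a\in\gn\cap\gn^*,\ k>0,\ z\in\C).
\]
The following facts are standard; see \cite[10.6, 10.12]{EN} and
\cite[\S2.2]{E2}.
\begin{enumerate}[(a)]
\item $\cT=\cT^*\subseteq\gn$. The space $\Lambda(\cT)$ is dense and stable
under $J$ and all $\Delta^z$. There is a net $(e_k)$ in $\cT$ such that $(e_k)$
and $(\sigma_{i/2}(e_k))$ are bounded and tend $*$-strongly to $1$. The elements
$T(a^*a)$, $a\in\gn$, span a weakly dense subspace of $\alpha(N)$.
\item For $a\in\cN_\Phi$, the vector $\Lambda(a)$ is right bounded in $\hat H$
if and only if $a\in\gn$. In that case $J\Lambda(a)$ is left bounded, and
$\lambda_{\Lambda(a)}^*\lambda_{\Lambda(a)}$ is the action of $T(a^*a)$.
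\item The operators $r(\zeta)$, $\zeta\in\Lambda(\cT)$, are $\sigma$-weakly dense
in the right module maps $H_\nu\to\hat H$. For such $\zeta$, the function
$z\mapsto r(\Delta^{iz}\zeta)$ is entire and bounded on horizontal strips.
Conjugation by $J$ gives the same statements on the left.
\end{enumerate}
Taking $b=e_k$ and using that $\Lambda$ is closed, we also get:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item If $y\in M$ and $\xi\in H$ satisfy $yJ\Lambda(b)=JbJ\xi$ for all
$b\in\gn$, then $y\in\cN_\Phi$ and $\Lambda(y)=\xi$.
\end{enumerate}

\subsection{One-parameter groups}
Let $D$ be positive, self-adjoint and injective, and put
$\tau_t(x)=D^{-it}xD^{it}$. Then $x$ lies in the domain of $\tau_z$, with
$\tau_z(x)=y$, if and only if $xD^{iz}\subseteq D^{iz}y$. The next lemma is the
periodicity argument of U. Haagerup \cite{Ha}.

\begin{lemm}\label{period}
Let $z\mapsto x(z)$ be an entire function with values in the bounded operators,
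bounded on horizontal strips. If $x(z)D\subseteq Dx(z-i)$ for all $z$, then
$x(t)=\tau_t(x(0))$ for all $t\in\R$.
\end{lemm}

\begin{proof}
Let $\xi,\xi'$ have compact spectral support for $\log D$. The function
$g(z)=(x(z)D^{-iz}\xi\,|\,D^{-i\bar z}\xi')$ is entire and bounded on horizontal
strips, and $g(z-i)=g(z)$. By Liouville's theorem it is constant.
\end{proof}

\section{Fundamental pseudo-multiplicative unitary}

\subsection{Definitions}
Let $(N,M,\alpha,\beta,\Gamma)$ be a Hopf bimodule. Thus $\alpha$ is a faithful
representation and $\beta$ a faithful anti-representation of $N$ in $M$, with
commuting ranges. The co-product $\Gamma$ is a co-associative normal
$*$-homomorphism from $M$ to the fiber product $M{}_\beta\star_\alpha M$, with
$\Gamma(\alpha(n)\beta(m))=\alpha(n)\bt\beta(m)$.

An \emph{$M$-module} is a Hilbert space with a representation of $M$. It is an
$N$-bimodule through $\alpha$ and $\beta$. If $\cH,\cH'$ are $M$-modules, then
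$\cH\bt\cH'$ is an $M$-module through $\Gamma$. For right bounded
$w,w'\in\cH$, we have the slice maps
\[
L_{w,w'}(x)=\lambda_{w'}^*\Gamma(x)\lambda_w\in M .
\]

\begin{defi}
A \emph{left Haar weight} is an n.s.f.\ operator-valued weight $T$ from $M$ to
$\alpha(N)$ such that $(id\star T)\Gamma(x)=T(x)\bt1$ for all $x\in\cM_T^+$. A
\emph{right Haar weight} is a left Haar weight of the opposite Hopf bimodule.
\end{defi}

From now on $T$ is a left Haar weight, and we use the notation of \S\ref{ovw}.
The symbol $H$ denotes the standard $M$-module, whose right $N$-action is
$\beta$; it should not be confused with $\hat H$. Left invariance gives
\begin{equation}\label{inv}
\Phi(L_{w,w'}(x))=(T(x)w|w')\qquad(x\in\cM_T).
\end{equation}

\begin{defi}
A \emph{corepresentation} on an $N$-bimodule $X$ is a family of contractive
bimodule maps $u_\cH:X\bt\cH\to\cH\bt X$, indexed by the $M$-modules, which is
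natural for $M$-linear maps and satisfies
\[
u_{\cH\bt\cH'}=(1\bt u_{\cH'})(u_\cH\bt1).
\]
It is isometric, or unitary, if all $u_\cH$ are. An \emph{intertwiner} from $u$
to $u'$ is a bounded bimodule map $t$ with $(1\bt t)u_\cH=u'_\cH(t\bt1)$ for all
$\cH$.
\end{defi}

Let $\zeta\in X$ be right bounded and $\eta\in X$ left bounded. By naturality,
the operators $\rho_\eta^*u_\cH\lambda_\zeta$ are the actions of a single element
$u_{\zeta,\eta}$ of $M$, called a \emph{coefficient}. We write $\cA(u)$ for the
$\sigma$-weakly closed linear span of the coefficients. We have
\begin{equation}\label{cop}
\Gamma(u_{\zeta,\eta})=\rho_\eta^*(1\bt u_{\cH'})(u_\cH\bt1)\lambda_\zeta
\quad\text{on }\cH\bt\cH'.
\end{equation}
Corepresentations $u$ on $X$ and $u'$ on $X'$ have a product on $X\bt X'$, given
by $(u\bt u')_\cH=(u_\cH\bt1)(1\bt u'_\cH)$. Its coefficients satisfy
$(u\bt u')_{\zeta\otimes\zeta',\eta\otimes\eta'}=u_{\zeta,\eta}u'_{\zeta',\eta'}$.

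The following notion replaces the right Haar weight.

\begin{defi}\label{covar}
Let $\cK$ be an $M$-module on which $\alpha$ is faithful, and let $\hat\alpha$
be a representation of $N$ on $\cK$ commuting with $M$. Let $K$ be the bimodule
$\cK$ with left action $\hat\alpha$ and right action $\beta$, so that
$K\bt\cH=\cK\bt\cH$ as Hilbert spaces. A corepresentation $v$ on $K$ is
\emph{covariant} if every $V_\cH=v_\cH^*$ is an isometry and
\[
\Gamma(x)V_\cH=V_\cH(1\bt x)\qquad(x\in M).
\]
\end{defi}

\begin{rema}
When $N=\C$ this amounts, up to a flip, to a non-zero representation of $M$ on
$\cK$ and an isometry $V\in\mathcal L(\cK)\bar\otimes M$ with
\[
(id\otimes\Gamma)(V)=V_{12}V_{13},\qquad \Gamma(x)V=V(x\otimes1).
\]
It matters that the second leg of $V$ lies in $M$. For a group with a right
quasi-invariant measure $m$, one takes $\cK=L^2(m)$ and
$V_t\xi(s)=(dm(st)/dm(s))^{1/2}\xi(st)$.
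\end{rema}

\subsection{The fundamental isometry}

\begin{prop}[Lesieur]\label{fund}
There is an isometric corepresentation $U$ on $\hat H$ with the following
properties. For $a,b\in\gn$, $x\in M$ and right bounded $w,w'\in\cH$, we have
$L_{w,w'}(a)\in\gn$ and
\begin{align}
\lambda_{w'}^*U_\cH(\Lambda(a)\otimes w)&=\Lambda(L_{w,w'}(a)),\label{slice}\\
(1\bt JbJ)U_\cH\lambda_{\Lambda(a)}&=\Gamma(a)\rho_{J\Lambda(b)},\label{key}\\
U_\cH(x\bt1)&=\Gamma(x)U_\cH.\label{impl}
\end{align}
\end{prop}

\begin{proof}
Up to a flip, $U_\cH$ is the isometry of \cite[\S3.2]{L1}. The three formulas and
the bimodule property are proved in \cite[\S\S3.3--3.4]{L1}, and those proofs use
only the left weight. Note that \eqref{key} follows from \eqref{slice} and the
identity $JbJ\Lambda(c)=cJ\Lambda(b)$. Naturality is clear from \eqref{slice}.
Multiplicativity follows from \eqref{slice} as well, since co-associativity gives
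$L_{w_1\otimes w_2,w_1'\otimes w_2'}=L_{w_2,w_2'}\circ L_{w_1,w_1'}$.
\end{proof}

The next lemma is the left version of a result of \cite[\S3.3]{L1}.

\begin{lemm}\label{switch}
For $\zeta,\eta\in\Lambda(\cT)$, we have
$U_{\zeta,\eta}^*=U_{S_\Phi\zeta,F_\Phi\eta}$. These coefficients span a
$\sigma$-weakly dense subspace of $\cA(U)$. In particular $\cA(U)$ is
self-adjoint.
\end{lemm}

\begin{proof}
For $a,c,d\in\cT$, formula \eqref{key} gives
$U_{\Lambda(a),J\Lambda(c^*d)}=\rho_{J\Lambda(d)}^*\Gamma(a)\rho_{J\Lambda(c)}$.
Hence
\[
U_{\Lambda(a),J\Lambda(c^*d)}^*=U_{\Lambda(a^*),J\Lambda(d^*c)} .
\]
Take $c=e_k$. Then $\Lambda(e_k^*d)\to\Lambda(d)$ and
$\Lambda(d^*e_k)\to\Lambda(d^*)$. For right bounded $\xi'\in H$, the number
$(U_{\zeta,\eta}\xi|\xi')=(U_H(\zeta\otimes\xi)|\lambda_{\xi'}\eta)$ is
continuous in $\eta$, so we may pass to the limit. Since
$F_\Phi J\Lambda(d)=J\Lambda(d^*)$, this proves the formula. Density follows
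from \S\ref{ovw}(c).
\end{proof}

\begin{coro}\label{necess}
If a right Haar weight exists, then there is a covariant corepresentation $v$
with $\cA(v)$ self-adjoint.
\end{coro}

\begin{proof}
Apply Proposition \ref{fund} and Lemma \ref{switch} to the opposite Hopf
bimodule, and let $V$ be the resulting isometry.
\end{proof}

\subsection{Square-integrable vectors}

\begin{defi}
Let $u$ be a corepresentation on $X$. A left bounded vector $\eta\in X$ is
\emph{square-integrable} if there is a bounded operator $t_\eta:X\to H$ with
\begin{equation}\label{si}
JbJ\,t_\eta=\rho_\eta^*\,u_H\,\rho_{J\Lambda(b)}\qquad(b\in\gn).
\end{equation}
We call $u$ \emph{square-integrable} if it is unitary and its square-integrable
vectors are dense.
\end{defi}

The operator $t_\eta$ is unique, and it depends anti-linearly on $\eta$.

\begin{lemm}\label{inter}
For any corepresentation $u$ and square-integrable $\eta$, the operator $t_\eta$
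is an intertwiner from $u$ to $U$.
\end{lemm}

\begin{proof}
Write $t=t_\eta$. It is a left module map by \eqref{si}. For entire $n\in N$ we
have $\alpha(\sigma^\nu_{-i/2}(n))J\Lambda(b)=J\Lambda(b\alpha(n^*))$. So
\eqref{bal} and \eqref{si} give
\[
JbJ\,t(\zeta n)=Jb\alpha(n^*)J\,t\zeta=JbJ\,\hat\beta(n)t\zeta .
\]
Thus $t:X\to\hat H$ is a bimodule map.

Let $\zeta$ be right bounded and put $y=u_{\zeta,\eta}$. By \eqref{si},
$yJ\Lambda(b)=JbJt\zeta$. Since $t\zeta$ is right bounded, \S\ref{ovw}(d) and (b)
show that $y\in\gn$ and $\Lambda(y)=t\zeta$. By \eqref{key}, \eqref{cop} and
\eqref{si},
\begin{align*}
(1\bt JbJ)U_\cH\lambda_{t\zeta}&=\Gamma(y)\rho_{J\Lambda(b)}
=(1\bt\rho_\eta^*u_H\rho_{J\Lambda(b)})\,u_\cH\lambda_\zeta\\
&=(1\bt JbJ\,t)\,u_\cH\lambda_\zeta .
\end{align*}
Taking $b=e_k$, we get $U_\cH(t\bt1)=(1\bt t)u_\cH$.
\end{proof}

\begin{lemm}\label{tens}
Let $u,u'$ be corepresentations. If $\eta$ is left bounded for $u$ and $\eta'$
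is square-integrable for $u'$, then $\eta\otimes\eta'$ is square-integrable for
$u\bt u'$. For right bounded $\zeta$ and any $\zeta'$, we have
\[
t_{\eta\otimes\eta'}(\zeta\otimes\zeta')=u_{\zeta,\eta}\,t_{\eta'}\zeta' .
\]
In particular, if $u$ is unitary and $u'$ is square-integrable, then $u\bt u'$ is
square-integrable.
\end{lemm}

\begin{proof}
The operator $JbJ$ is $M$-linear on $H$. By naturality,
\[
\rho_{\eta\otimes\eta'}^*(u\bt u')_H\,\rho_{J\Lambda(b)}
=\rho_\eta^*u_H(1\bt JbJ\,t_{\eta'})
=JbJ\,\rho_\eta^*u_H(1\bt t_{\eta'}).
\]
So $t_{\eta\otimes\eta'}=\rho_\eta^*u_H(1\bt t_{\eta'})$.
\end{proof}

\begin{lemm}\label{embed}
Let $u$ and $(u_j)$ be unitary corepresentations. If the intertwiners from $u$ to
the $u_j$ have no common kernel, then $\cA(u)$ lies in the closed span of the
$\cA(u_j)$.
\end{lemm}

\begin{proof}
Between unitary corepresentations, adjoints and polar parts of intertwiners are
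intertwiners. By maximality there are partially isometric intertwiners $s_i$ from
$u$ to some $u_{j(i)}$ with $\sum_is_i^*s_i=1$. Then
$u_{\zeta,\eta}=\sum_i(u_{j(i)})_{s_i\zeta,s_i\eta}$.
\end{proof}

If $u$ is square-integrable, then \eqref{si} shows that the $t_\eta$ have no
common kernel. So $\cA(u)\subseteq\cA(U)$ as soon as $U$ is unitary.

\subsection{Unitarity of the fundamental isometry}

\begin{prop}\label{vsi}
A covariant corepresentation $v$ is unitary and square-integrable, and $M$ acts
faithfully on $\cK$. For $a\in\gn$ and left bounded $\xi\in K$, the vector
$a^*\xi$ is square-integrable, with
\begin{equation}\label{tform}
t_{a^*\xi}=\rho_\xi^*\,v_H\,U_\cK\,\lambda_{\Lambda(a)} .
\end{equation}
\end{prop}

\begin{proof}
Formula \eqref{tform} makes sense because $\cK\bt\hat H=K\bt H$ as Hilbert
spaces. By covariance, \eqref{key} and naturality,
\begin{align*}
\rho_{a^*\xi}^*\,v_H\,\rho_{J\Lambda(b)}
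&=\rho_\xi^*\,v_H\,\Gamma(a)\rho_{J\Lambda(b)}
=\rho_\xi^*\,v_H(1\bt JbJ)U_\cK\lambda_{\Lambda(a)}\\
&=JbJ\,\rho_\xi^*\,v_HU_\cK\lambda_{\Lambda(a)} .
\end{align*}
This proves \eqref{tform}. The vectors $a^*\xi$ are total in $K$.

Let $t$ be one of the operators \eqref{tform}. Since $U$ and $V$ are isometric,
Lemma \ref{inter} yields
\[
t\bt1=U_\cH^*(1\bt t)v_\cH,\qquad (t\bt1)V_\cH=U_\cH^*(1\bt t).
\]
Let $K_0$ be the common kernel of these operators $t$; it is a sub-bimodule. The
first identity gives $\ker v_\cH\subseteq K_0\bt\cH$. The second gives
$V_H(H\bt K_0)\subseteq K_0\bt H$. By \eqref{si}, $v_H$ vanishes on $K_0\bt H$.
As $v_HV_H=1$, we get $H\bt K_0=0$, so $K_0=0$. Hence $v$ is unitary.

Finally, let $z\in Z(M)$ be a projection acting as zero on $\cK$, and let
$a\in z\gn$. On $\cK\bt H$ we have $\Gamma(a)=V_H(1\bt a)v_H=0$. By \eqref{key},
$U_\cK\lambda_{\Lambda(a)}=0$, so $T(a^*a)$ acts as zero on $\cK$. Since $\alpha$
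is faithful on $\cK$, we get $a=0$. Thus $z=0$.
\end{proof}

\begin{theo}\label{unit}
Let $v$ be a covariant corepresentation. Assume that $\cA(v)$ is self-adjoint, or
that $U$ is unitary. Then:
\begin{enumerate}[i)]
\item the ranges of the operators $t_\eta$, for $\eta$ a square-integrable vector
of a square-integrable corepresentation, span a dense subspace of $H$;
\item $U$ is unitary;
\item $\cA(U)$ is a $*$-algebra containing $\cA(v)$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $E$ be the closed span in i). It is a sub-bimodule of $\hat H$. For the
operators $t=t_\eta$ in i) we have $1\bt t=U_\cH(t\bt1)u_\cH^*$, so
\begin{equation}\label{incl}
\cH\bt E\subseteq U_\cH(E\bt\cH).
\end{equation}
By Lemma \ref{tens}, $E$ is stable under $\cA(u)$ for every unitary
corepresentation $u$.

We claim that $E$ is stable under $\cA(v)^*$. If $\cA(v)$ is self-adjoint, this
holds because $v$ is unitary. If $U$ is unitary, it holds because
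$\cA(v)^*\subseteq\cA(U)^*=\cA(U)$, by Lemmas \ref{embed} and \ref{switch}.

Let $(\xi_i)$ be a basis of the left module $K$. Insert
$1=V_H\sum_i\rho_{\xi_i}\rho_{\xi_i}^*v_H$ and use \eqref{tform}. For $a\in\gn$,
$\phi\in\cK$ and right bounded $w\in\cK$, we obtain
\[
\lambda_w^*\,U_\cK(\Lambda(a)\otimes\phi)
=\sum_i v_{w,\xi_i}^*\,t_{a^*\xi_i}\phi\ \in E .
\]
So the range of $U_\cK$ lies in $\cK\bt E$, and hence in $U_\cK(E\bt\cK)$ by
\eqref{incl}. As $U_\cK$ is isometric, $E^\perp\bt\cK=0$. Therefore $E=H$. This is
i), and ii) follows from \eqref{incl}.

By i), the adjoints $t_\eta^*$ have no common kernel. Lemma \ref{embed}, used in
both directions, shows that $\cA(U)$ is the closed span of the spaces $\cA(u)$
with $u$ square-integrable. This class contains $v$ and is stable under products,
by Lemma \ref{tens}. So $\cA(U)$ is an algebra, and it is self-adjoint by Lemma
\ref{switch}.
\end{proof}

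Up to a flip, $W=U_H^*$ is now a pseudo-multiplicative unitary in the sense of
\cite{EV}. Its pentagonal relation is the multiplicativity of $U$, combined with
\eqref{impl}.

\section{Antipode}

In this section we assume the hypotheses of Theorem \ref{unit}.

\subsection{The operator $G$}

\begin{prop}\label{G}
There is a closed, densely defined, anti-linear operator $G$ on $H$ such that
\[
G\,t_\eta\zeta=t_\zeta\eta
\]
whenever $\zeta,\eta$ are square-integrable vectors of the same square-integrable
corepresentation. The vectors $t_\eta\zeta$ span a core for $G$, and $G=G^{-1}$.
\end{prop}

\begin{proof}
By Theorem \ref{unit} i), the vectors $t_\eta\zeta$ are total. For $b\in\gn$,
right bounded $w\in H$ and a unitary corepresentation $u$ on $X$, put
\[
u[b,w]=\rho_{J\Lambda(b)}^*\,u_H^*\,\lambda_w\in\mathcal L(X).
\]
The adjoint of \eqref{si}, and Lemma \ref{inter} together with the unitarity of
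$u$ and $U$, give
\[
t_\eta^*Jb^*Jw=u[b,w]\eta,\qquad t_\eta\,u[b,w]=U[b,w]\,t_\eta .
\]
Take a second pair $(b',w')$ and set
\[
\xi_1=U[b',w']^*Jb^*Jw,\qquad \xi_2=U[b,w]^*Jb'^*Jw' .
\]
Then
\begin{equation}\label{sym}
(t_\eta\zeta\,|\,\xi_1)=(u[b',w']\zeta\,|\,u[b,w]\eta)=(\xi_2\,|\,t_\zeta\eta).
\end{equation}
The vectors $\xi_1,\xi_2$ do not depend on $u$, $\zeta$ or $\eta$.

The vectors $\xi_2$ are total. Indeed, the $Jb'^*Jw'$ are total, and the
operators $U[b,w]$ have no common kernel because $U_H^*$ is injective. So
\eqref{sym} shows that $t_\eta\zeta\mapsto t_\zeta\eta$ extends to a well-defined
anti-linear map with densely defined adjoint. Let $G$ be its closure. Its graph
is stable under the flip, so $G=G^{-1}$.
\end{proof}

\begin{defi}
Let $G=ID^{1/2}$ be the polar decomposition of $G$. For $x\in\mathcal L(H)$ and
$t\in\R$, put
\[
\tau_t(x)=D^{-it}xD^{it},\qquad R(x)=Ix^*I .
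\]
\end{defi}

Since $G=G^{-1}$, the operator $I$ is an anti-unitary involution and
$IDI=D^{-1}$. Hence $R^2=id$ and $R\tau_t=\tau_tR$.

\subsection{Commutation relations}

\begin{lemm}\label{Gcoef}
Let $u$ be a unitary corepresentation, and let $\zeta,\eta$ be bounded on both
sides. Then $u_{\eta,\zeta}G\subseteq Gu_{\zeta,\eta}$.
\end{lemm}

\begin{proof}
Let $\zeta',\eta'$ be square-integrable vectors of a square-integrable $u'$. By
Lemma \ref{tens},
\[
G\,u_{\zeta,\eta}t_{\eta'}\zeta'
=G\,t_{\eta\otimes\eta'}(\zeta\otimes\zeta')
=t_{\zeta\otimes\zeta'}(\eta\otimes\eta')
=u_{\eta,\zeta}\,G\,t_{\eta'}\zeta' .
\]
The vectors $t_{\eta'}\zeta'$ span a core.
\end{proof}

\begin{lemm}\label{base}
We have $\tau_t\circ\alpha=\alpha\circ\sigma^\nu_t$,
$\tau_t\circ\beta=\beta\circ\sigma^\nu_t$ and $R\circ\alpha=\beta$.
\end{lemm}

\begin{proof}
For entire $n\in N$ put $n^\flat=\sigma^\nu_{i/2}(n)^*$, so that
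$n^{\flat\flat}=n$. If $\zeta$ is square-integrable, then \eqref{bal} and
\eqref{si} show that $n\zeta$ is square-integrable, with
$t_{n\zeta}=\beta(n^\flat)t_\zeta$. Also $t_\eta(n\zeta)=\alpha(n)t_\eta\zeta$.
This gives the first of the relations
\[
\beta(n^\flat)G\subseteq G\alpha(n),\qquad \alpha(n^\flat)G\subseteq G\beta(n),
\]
and the second follows since $G=G^{-1}$. Using the first relation for $n^*$ in
adjoint form, and then for $\sigma^\nu_{-i}(n)$, we find
\[
\alpha(n)D\subseteq G^*\beta(\sigma^\nu_{-i}(n)^\flat)G
\subseteq D\alpha(\sigma^\nu_{-i}(n)).
\]
The same holds with $\alpha$ and $\beta$ exchanged. Lemma \ref{period}, applied
to $\alpha(\sigma^\nu_z(n))$ and to $\beta(\sigma^\nu_z(n))$, gives the two
formulas for $\tau_t$.

Consequently $\alpha(\sigma^\nu_{i/2}(n))D^{1/2}\subseteq D^{1/2}\alpha(n)$. We
also have $I\beta(n^\flat)ID^{1/2}\subseteq D^{1/2}\alpha(n)$. So
$I\beta(m^*)I=\alpha(m)$ for $m=\sigma^\nu_{i/2}(n)$, and then for all $m\in N$.
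\end{proof}

\begin{prop}\label{scal}
For right bounded $\zeta\in\hat H$ and left bounded $\eta\in\hat H$, we have
\[
\tau_t(U_{\zeta,\eta})=U_{\Delta^{it}\zeta,\Delta^{it}\eta},\qquad
R(U_{\zeta,\eta})=U_{J\eta,J\zeta}.
\]
\end{prop}

\begin{proof}
By \S\ref{ovw}(c), we may assume $\zeta,\eta\in\Lambda(\cT)$. Take adjoints in
Lemma \ref{Gcoef} and use Lemma \ref{switch}. This gives
$U_{S_\Phi\zeta,F_\Phi\eta}G^*\subseteq G^*U_{S_\Phi\eta,F_\Phi\zeta}$, or,
after renaming the vectors,
\[
U_{\zeta,\eta}G^*\subseteq G^*U_{\Delta^{-1}\eta,\Delta\zeta}.
\]
A second use of Lemma \ref{Gcoef} yields
$U_{\zeta,\eta}D\subseteq D\,U_{\Delta\zeta,\Delta^{-1}\eta}$. By
\S\ref{ovw}(c), Lemma \ref{period} applies to
$x(z)=U_{\Delta^{iz}\zeta,\Delta^{i\bar z}\eta}$. This proves the first formula.

It follows that $x(i/2)D^{1/2}\subseteq D^{1/2}U_{\zeta,\eta}$. Lemma
\ref{Gcoef} says that $IU_{\eta,\zeta}ID^{1/2}\subseteq D^{1/2}U_{\zeta,\eta}$.
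Hence
\[
IU_{\eta,\zeta}I=x(i/2)=U_{\Delta^{-1/2}\zeta,\Delta^{1/2}\eta}.
\]
By Lemma \ref{switch}, the adjoint of this identity is
$R(U_{\eta,\zeta})=U_{J\zeta,J\eta}$.
\end{proof}

By Lemma \ref{base}, the unitaries $\Delta^{it}\bt D^{-it}$ on $\hat H\bt H$ and
$D^{-it}\bt\Delta^{it}$ on $H\bt\hat H$ are defined. On any product of copies of
$H$ and $\hat H$ we may also define an anti-unitary $C$. It reverses the order of
the factors, and applies $I$ to each $H$ and $J$ to each $\hat H$. Evaluating on
elementary tensors, we see that Proposition \ref{scal} says exactly that
\begin{equation}\label{manag}
U_H(\Delta^{it}\bt D^{-it})=(D^{-it}\bt\Delta^{it})U_H,\qquad CU_HC=U_H^* .
\end{equation}
Together with \eqref{impl}, the first relation gives
\begin{equation}\label{sigma}
\Gamma(\sigma_t(x))=(D^{-it}\bt\Delta^{it})\,\Gamma(x)\,(D^{-it}\bt\Delta^{it})^*
\qquad(x\in M).
\end{equation}

\subsection{The density theorem}

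\begin{theo}\label{dens}
We have $\cA(U)=M$.
\end{theo}

\begin{proof}
Let $M_1$ be the von Neumann algebra generated by the $L_{w,w'}(x)$, where
$x\in M$ and $w,w'\in H$ are right bounded.

We first show that $M_1\subseteq\cA(U)$. Let $(\xi_i)$ be a basis of the left
module $K$. For right bounded $w,w'\in\cK$, covariance and the unitarity of $v$
give
\[
L_{w,w'}(x)=\lambda_{w'}^*V_H(1\bt x)v_H\lambda_w
=\sum_iv_{w',\xi_i}^*\,v_{w,x^*\xi_i}.
\]
This lies in $\cA(U)$ by Theorem \ref{unit} iii). Since $\cK$ is a faithful
$M$-module, $H$ embeds in a multiple of $\cK$. So slices by vectors of $H$ are
$\sigma$-weak sums of slices by vectors of $\cK$, and the inclusion follows.

Next we show that $M_1=M$. By \eqref{sigma},
\[
\sigma_t(L_{w,w'}(x))=L_{D^{-it}w,D^{-it}w'}(\sigma_t(x)),
\]
so $M_1$ is invariant under $\sigma$. The left ideal $\cN_\Phi\cap M_1$ of $M_1$
contains every $L_{w,w'}(\gn)$. Its weak closure therefore contains the elements
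$L_{w,w'}(1)$, which span a weakly dense subspace of $\alpha(N)$. Thus $\Phi$ is
semi-finite on $M_1$. By Takesaki's theorem \cite[IX.4.2]{T}, there is a
$\Phi$-preserving conditional expectation onto $M_1$, implemented by the
projection onto the closure of $\Lambda(\cN_\Phi\cap M_1)$. By \eqref{slice} and
the unitarity of $U_H$, this projection is $1$. Hence $M_1=M$.
\end{proof}

\subsection{The antipode and its polar decomposition}
By Proposition \ref{scal} and Theorem \ref{dens}, $\tau_t$ restricts to an
automorphism of $M$ and $R$ to a $*$-anti-automorphism of $M$. We keep the same
names for the restrictions, and define the \emph{antipode} as $S=R\tau_{-i/2}$.

\begin{theo}\label{antip}
The map $R$ is a co-involution: $R^2=id$, $R\circ\alpha=\beta$ and
$\Gamma\circ R=\varsigma\circ(R\star R)\circ\Gamma$, where $\varsigma$ is the
flip. For all $t\in\R$,
\[
\Gamma\circ\tau_t=(\tau_t\star\tau_t)\circ\Gamma,\qquad
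\Gamma\circ\sigma_t=(\tau_t\star\sigma_t)\circ\Gamma .
\]
If $u$ is a unitary corepresentation and $\zeta,\eta$ are bounded on both sides,
then $u_{\zeta,\eta}^*$ lies in the domain of $S$ and
\begin{equation}\label{Sform}
S(u_{\zeta,\eta}^*)=u_{\eta,\zeta}.
\end{equation}
The elements $U_{\zeta,\eta}^*$, $\zeta,\eta\in\Lambda(\cT)$, span a
$\sigma$-weak core for $S$.
\end{theo}

\begin{proof}
Put $U^{(2)}=(1\bt U_H)(U_H\bt1)$, so that
$\Gamma(U_{\zeta,\eta})=\rho_\eta^*U^{(2)}\lambda_\zeta$ by \eqref{cop}. By
\eqref{manag},
\[
CU^{(2)}C=(U_H^*\bt1)(1\bt U_H^*)=U^{(2)*}.
\]
Also $C\lambda_\zeta C=\rho_{J\zeta}$ and $C\rho_\eta C=\lambda_{J\eta}$. Hence
\[
C\,\Gamma(U_{\zeta,\eta})^*C=\Gamma(U_{J\eta,J\zeta})=\Gamma(R(U_{\zeta,\eta})).
\]
By Theorem \ref{dens}, this is the formula for $\Gamma\circ R$.

Similarly, $U^{(2)}$ intertwines $\Delta^{it}\bt D^{-it}\bt D^{-it}$ with
$D^{-it}\bt D^{-it}\bt\Delta^{it}$. This gives the formula for
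$\Gamma\circ\tau_t$ on coefficients of $U$, and so on $M$. The formula for
$\Gamma\circ\sigma_t$ is \eqref{sigma}.

Since $G^*=D^{1/2}I$, the adjoint of Lemma \ref{Gcoef} reads
$u_{\zeta,\eta}^*D^{1/2}\subseteq D^{1/2}R(u_{\eta,\zeta})$. This is
\eqref{Sform}. Finally, the span in the last assertion is $\sigma$-weakly dense,
$\tau$-invariant and contained in the domain of $\tau_{-i/2}$. It is therefore a
core.
\end{proof}

In the notation of \cite{L1}, formula \eqref{Sform} for $u=U$ reads
$S((id*\omega)(W))=(id*\omega)(W^*)$.

\section{Right Haar weight, uniqueness and modulus}

Until \S\ref{summ} we keep the hypotheses of Theorem \ref{unit}. Since $R$ is a
co-involution, $R\circ T\circ R$ is a right Haar weight.

\subsection{Invariant elements}

\begin{prop}\label{erg}
We have
\begin{align*}
\alpha(N)&=\{x\in M\cap\beta(N)':\Gamma(x)=x\bt1\},\\
\beta(N)&=\{x\in M\cap\alpha(N)':\Gamma(x)=1\bt x\}.
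\end{align*}
Moreover $\sigma_t(\beta(N))=\beta(N)$ for all $t\in\R$.
\end{prop}

\begin{proof}
Let $A$ be the first set on the right. It is a von Neumann algebra containing
$\alpha(N)$. For $x\in A$, Theorem \ref{antip} gives
$\Gamma(\sigma_t(x))=\tau_t(x)\bt1=\Gamma(\tau_t(x))$. The map $\Gamma$ is
injective by \eqref{impl}, so $\sigma_t(x)=\tau_t(x)\in A$. It is therefore
enough to show that every $x\in A$ which is entire for $\sigma$ lies in
$\alpha(N)$.

Let $a\in\gn$. Then $ax\in\cN_\Phi$, so $T(x^*a^*ax)$ is a densely defined
operator affiliated with $\alpha(N)$. Its spectral projections $p_k$ for $[0,k]$
increase to $1$, and $axp_k\in\cN_T$. As $xp_k\in A$, we have
\[
L_{w,w'}(a^*axp_k)=L_{xp_kw,w'}(a^*a).
\]
By \eqref{inv}, $T(a^*a)xp_k=T(a^*axp_k)\in\alpha(N)$. Letting $k\to\infty$ gives
$T(a^*a)x\in\alpha(N)$. By \S\ref{ovw}(a), $x\in\alpha(N)$.

Applying $R$ gives the second equality. The second set on the right is
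$\sigma$-invariant by \eqref{sigma}.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{uniq}
Let $T'$ be another left Haar weight. Then $T'$ yields the same $S$, $R$ and
$\tau$, and $[DT':DT]_t\in\beta(N)$ for all $t\in\R$.
\end{prop}

\begin{proof}
A right Haar weight exists. By Corollary \ref{necess}, all the preceding results
therefore apply to $T'$, and give a unitary corepresentation $U'$ and an antipode
$S'$. By \eqref{Sform}, $S$ agrees with $S'$ on a core for $S'$, and conversely.
So $S=S'$. Since $S^2=\tau_{-i}$ determines $\tau$, the co-involutions and the
scaling groups agree as well.

For the cocycle we use Connes' balanced weight. On $\tilde M=M\otimes M_2(\C)$
put
\[
\tilde\Gamma=\Gamma\otimes id,\qquad \tilde T(x)=T(x_{11})+T'(x_{22}).
\]
Then $\tilde T$ is an n.s.f.\ operator-valued weight from $\tilde M$ to
$\alpha(N)$. Let $\tilde\sigma$ be the modular group of
$\nu\circ\alpha^{-1}\circ\tilde T$. Its GNS space carries the unitary
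corepresentation $\tilde U=U\oplus U\oplus U'\oplus U'$. Formula \eqref{slice}
holds entry by entry, so \eqref{key} and \eqref{impl} hold for $\tilde U$ and
$\tilde\Gamma$.

The proof of Lemma \ref{switch} uses only \eqref{key} and \S\ref{ovw}. The proof
of Proposition \ref{scal} uses only Lemma \ref{switch}, \S\ref{ovw} and Lemma
\ref{Gcoef}, and the last of these holds for every unitary corepresentation. Both
proofs therefore apply to $\tilde U$, with the same operator $G$. As in
\eqref{sigma}, we get
\[
\tilde\Gamma\circ\tilde\sigma_t=(\tau_t\star\tilde\sigma_t)\circ\tilde\Gamma .
\]
Put $c_t=[DT':DT]_t\in M\cap\alpha(N)'$. Then
$\tilde\sigma_t(1\otimes e_{21})=c_t\otimes e_{21}$, so $\Gamma(c_t)=1\bt c_t$.
Proposition \ref{erg} concludes the proof.
\end{proof}

\subsection{The main theorem}\label{summ}
We collect the results obtained so far.

\begin{theo}\label{main}
Let $(N,M,\alpha,\beta,\Gamma)$ be a Hopf bimodule with a left Haar weight $T$,
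and let $\nu$ be any n.s.f.\ weight on $N$. The following are equivalent:
\begin{enumerate}[i)]
\item there is a right Haar weight;
\item there is a covariant corepresentation $v$ with $\cA(v)$ self-adjoint;
\item there is a covariant corepresentation, and the fundamental isometry $U$ is
unitary.
\end{enumerate}
If they hold, then:
\begin{enumerate}[(a)]
\item $U$ defines a pseudo-multiplicative unitary, which satisfies \eqref{manag}
and whose coefficients span a $\sigma$-weakly dense subspace of $M$.
\item There is an antipode $S=R\tau_{-i/2}$ satisfying \eqref{Sform}. Here $R$ is
a co-involution, and $\tau$ is a one-parameter group of automorphisms of $M$ which
commutes with $R$ and satisfies
\[
\tau_t\alpha=\alpha\sigma^\nu_t,\quad \tau_t\beta=\beta\sigma^\nu_t,\quad
\Gamma\tau_t=(\tau_t\star\tau_t)\Gamma,\quad
\Gamma\sigma_t=(\tau_t\star\sigma_t)\Gamma .
\]
\item $R\circ T\circ R$ is a right Haar weight, and
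$\sigma_t(\beta(N))=\beta(N)$.
\item $S$, $R$ and $\tau$ depend neither on $T$ nor on $v$. The Radon--Nikodym
cocycle of any two left Haar weights lies in $\beta(N)$.
\end{enumerate}
\end{theo}

\begin{proof}
Corollary \ref{necess} gives i)$\Rightarrow$ii), and Theorem \ref{unit} gives
ii)$\Rightarrow$iii). Under iii), Section 4 constructs the co-involution $R$, and
$R\circ T\circ R$ is a right Haar weight; this gives i). The construction of $G$
does not involve the choice of $v$. The remaining assertions are Lemma
\ref{base}, Theorems \ref{dens} and \ref{antip}, and Propositions \ref{erg} and
\ref{uniq}.
\end{proof}

Following \cite{L1}, $T$ is \emph{$\beta$-adapted} with respect to $\nu$ if
$\sigma_t(\beta(n))=\beta(\sigma^\nu_{-t}(n))$ for all $n$ and $t$. This
condition involves the left weight only.

\begin{coro}
Assume ii) or iii) of Theorem \ref{main}, and let $T$ be $\beta$-adapted with
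respect to $\nu$. Then $(N,M,\alpha,\beta,\Gamma,\nu,T,R\circ T\circ R)$ is a
measured quantum groupoid in the sense of \cite{L1}. In particular, the
fundamental unitary is manageable, and there are a group-like modulus $\delta$
and a scaling operator $\lambda$, the latter affiliated with
$Z(M)\cap\alpha(N)\cap\beta(N)$, such that
\[
[D\Phi\circ R:D\Phi]_t=\lambda^{it^2/2}\delta^{it}.
\]
\end{coro}

\begin{proof}
The modular group of $\Phi\circ R$ is $R\sigma_{-t}R$. It sends $\alpha(n)$ to
$\alpha(\sigma^\nu_t(n))$, so $R\circ T\circ R$ is $\alpha$-adapted with respect
to $\nu$. The antipode of \cite{L1} is ours, by \eqref{Sform}. The rest is
\cite[\S5]{L1}.
\end{proof}

In the same way, if $\sigma$ commutes with $R\sigma R$, we obtain a measured
quantum groupoid in the sense of \cite{E2}.

\section{Examples}

\subsection{Pseudo-multiplicative unitaries}
Let $\cK$ carry faithful commuting representations $\alpha,\hat\alpha$ and a
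faithful anti-representation $\beta$ of $N$ commuting with both. Let
\[
V:\cK\,{}_{\hat\alpha}\!\otimes_\beta\cK\longrightarrow
\cK\,{}_\beta\!\otimes_\alpha\cK
\]
be a pseudo-multiplicative unitary over $N^o$. Let $M$ be the von Neumann algebra
generated by the slices $(\omega*id)(V)$. By \cite[\S6]{EV}, the formula
$\Gamma(x)=V(x\otimes1)V^*$ makes $(N,M,\alpha,\beta,\Gamma)$ a Hopf bimodule.

\begin{coro}\label{pmu}
Assume that the $\sigma$-weakly closed linear span of the slices $(\omega*id)(V)$
is self-adjoint. If $M$ has a left Haar weight, then all conclusions of Theorem
\ref{main} hold.
\end{coro}

\begin{proof}
After a flip, $V$ maps $\cK\bt K$ onto $K\bt\cK$ and commutes with $M'$ acting on
the factor $\cK$. Every $M$-module embeds in a multiple of $\cK$, so $V$ extends
to a natural family $(V_\cH)$. The pentagonal relation says that $v=V^*$ is a
corepresentation, and $v$ is covariant by the definition of $\Gamma$. Thus
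condition ii) holds.
\end{proof}

The self-adjointness assumption holds for the weakly regular unitaries of
\cite{E1}. Observe that $V$ implements the right translations, whereas the weight
is assumed invariant on the left.

\subsection{Quantum groups}
For $N=\C$, condition i) is the definition of a locally compact quantum group in
\cite{KV2}. So we get the following characterization.

\begin{coro}
A von Neumann bialgebra $(M,\Gamma)$ is a locally compact quantum group if and
only if it has an n.s.f.\ left invariant weight, and there are a non-zero
representation of $M$ on some $\cK$ and an isometry
$V\in\mathcal L(\cK)\bar\otimes M$ such that
\[
(id\otimes\Gamma)(V)=V_{12}V_{13},\qquad \Gamma(x)V=V(x\otimes1)\quad(x\in M),
\]
and the $\sigma$-weak closure of $\{(\omega\otimes id)(V)\}$ is self-adjoint.
\end{coro}

In particular, let $V$ be a multiplicative unitary \cite{BS} whose second leg has
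self-adjoint weak closure. One n.s.f.\ left invariant weight makes that closure a
locally compact quantum group.

\subsection{Necessity of the hypotheses}
In the three examples below, $N=\C$.

Let $M\ne\C$ and $\Gamma(x)=1\otimes x$. Every n.s.f.\ weight is left invariant,
and $U$ is the flip, which is unitary. There is no right Haar weight, since right
invariance forces every integrable element to be scalar. So the covariant
corepresentation cannot be omitted from condition iii).

Let $M\ne\C$ and $\Gamma(x)=x\otimes1$. Then $V=1$ is covariant, with
$\cA(v)=\C$, and there is no left Haar weight. So condition ii) alone does not
produce one.

Let $M=\C^2$ be the algebra of functions on the multiplicative monoid $\{0,1\}$.
Evaluation at $0$ is a left invariant state. It also defines a one-dimensional
module on which $V=1$ is covariant. Every finite invariant weight is a multiple
of this state, and $M$ is not a quantum group. So the faithfulness of $T$ cannot
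be dropped from Theorem \ref{main}.

\end{document}
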